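# Two-Way One-Counter Nets over Bounded Languages, Without VASS

Claude

*Autonomous unpublished manuscript*

## Abstract

Almagor, Cadilhac and Yeshurun proved that emptiness is decidable for two-way one-counter nets (2-OCNs) whose inputs are restricted to $a_1^*\cdots a_k^*$. Their proof is a reduction to reachability in Vector Addition Systems with States (VASS).

We give a short direct proof. By sliding cycles along a smallest witness of acceptance, we describe the accepted inputs by finitely many systems of linear inequalities. The only outside fact needed is that integer linear programming is decidable. The same argument shows that all bounded 2-OCN languages are effectively semilinear, as those authors conjectured, and one further step shows that the emptiness problem is coNP-complete.

**2012 ACM Subject Classification** Theory of computation → Automata extensions

## 1 Introduction

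A *two-way one-counter net (2-OCN)* is a nondeterministic finite automaton that moves in both directions over its input while updating a counter. The counter has no zero test, and its only influence is to block a transition that would make it negative. Emptiness is undecidable even for deterministic 2-OCNs [5]. However, Almagor, Cadilhac and Yeshurun [2, Theorem 5] showed that it is decidable over *bounded languages*, that is, on inputs of the form $a_1^{n_1}\cdots a_k^{n_k}$.

On such inputs, one might hope to write an accepting run as a product of boundedly many powers of short cycles, and then solve for the exponents. This cannot be done for the runs themselves.

▶ **Example 1.** Consider a 2-OCN that gains 1 for each round trip between the end-markers, and accepts after a final sweep in which every letter costs 1. It needs $n$ round trips to accept $a^n$, so its accepting runs have no such description. Still, a single round trip followed by the final sweep is enough to *witness* acceptance, since the round trip can be repeated at will.

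We show that the hope is justified once runs are replaced by witnesses of this kind.

**Related Work.** To our knowledge, the proof in [2] is the only previous proof of the decidability theorem. It simulates the 2-OCN by a VASS with a bounded number of zero tests, eliminates the tests, and invokes the decidability of general VASS reachability, an Ackermann-complete problem. Semilinearity of bounded 2-OCN languages was known for deterministic machines [9] and for sweeping machines [2, Theorem 14]. The general case is conjectured in [2, Section 4].

Our ingredients have the following precedents. From [2] we keep the observation that a nonpositive loop can be deleted, whereas a positive loop makes the counter irrelevant. Products of powers of cycles, known as *linear path schemes*, are standard for two-dimensional VASS [7, 4]. So are their translation into inequalities and the separate treatment of configurations near a boundary. Moving increasing cycles earlier and decreasing cycles later is a familiar one-counter technique (see, e.g., [3]), and linear forms for one-way nets over one letter appear in [1]. Closest to our argument is the work of Mazowiecki, Sinclair-Banks and Węgrzycki [8], who merge occurrences of short cycles to decide coverability in two-dimensional VASS with one unary counter. Section 4.2 borrows their method of replacing cycles.

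A run inside a segment $a_i^{n_i}$ could also be analyzed using the flattening theorem for geometrically two-dimensional VASS [6]. That theorem builds on the flattening of two-dimensional VASS, and we need neither result.

**Contribution and Paper Organization.** Our main observation is that minimality alone takes care of the borders between segments. A smallest witness takes few steps near the borders, and moving a cycle produces another smallest witness. After the definitions in Section 2, Section 3 turns this into a complete proof of decidability and semilinearity. Section 4 contains consequences that the main proof does not need: the characterization by sweeping machines, and the exact complexity. We do not treat the Ackermann-completeness result of [2] for sweeping machines on unrestricted inputs, where VASS reachability is unavoidable.

## 2 Preliminaries

**Two-Way OCNs.** A 2-OCN $\mathcal A=\langle Q,\Sigma,\Delta,q_{\rm init},q_{\rm acc}\rangle$ has a finite set of states $Q$, an alphabet $\Sigma$, initial and accepting states, and a finite set $\Delta$ of transitions. A transition $(q,\sigma,e,h,q')$ leads from $q$ to $q'$, reads $\sigma\in\Sigma\cup\{\vdash,\dashv\}$, adds its *effect* $e\in\mathbb Z$ to the counter, and moves the head by its *shift* $h\in\{-1,0,1\}$. Effects are written in binary. The model of [2] is the case $h\neq0$.

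On input $w$, the tape holds $\vdash w\dashv$ at positions $0,\dots,|w|+1$. No transition moves left from $\vdash$ or right from $\dashv$. The machine is *sweeping* if its head turns only at these two end-markers. Throughout, $M=|Q|$.

**Paths.** A *path* $\pi$ is a finite sequence of transitions, each starting in the state where the previous one ends. We write $|\pi|$ for its length, and $\operatorname{eff}(\pi)$ and $\operatorname{sh}(\pi)$ for its total effect and shift. A *cycle* is a nonempty path that ends in its starting state. A cycle is *short* if its length is at most $M$, and it is a *loop* if its shift is $0$. Every path of length $M$ contains a short cycle.

A *step* of a path is an occurrence of a transition $\tau$ in it. If $x$ is the prefix preceding the step, then the step has *position* $\operatorname{sh}(x)$ and *counter value* $\operatorname{eff}(x\tau)$. The path *fits* $w$ if every step is at a tape position holding the symbol that it reads. The path is *safe* if all its counter values are nonnegative. The language $L(\mathcal A)$ consists of the words $w$ such that some safe path from $q_{\rm init}$ to $q_{\rm acc}$ fits $w$.

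**Linear Arithmetic.** Whether a system of linear inequalities with integer coefficients has a solution in $\mathbb N$ is decidable, and is in NP for binary coefficients [10]. As in [2], a subset of $\mathbb N^k$ is *semilinear* if it is first-order definable in $(\mathbb N,+)$. A language $L\subseteq a_1^*\cdots a_k^*$ is semilinear if $\{(n_1,\dots,n_k)\mid a_1^{n_1}\cdots a_k^{n_k}\in L\}$ is.

## 3 Bounded Emptiness is Decidable by Linear Inequalities

▶ **Theorem 2.** *Given a 2-OCN $\mathcal A$ over $\{a_1,\dots,a_k\}$, one can decide whether $L(\mathcal A)\cap a_1^*\cdots a_k^*$ is empty. Moreover, this language is effectively semilinear.*

**Intuitive Overview.** Suppose that a short cycle is iterated at two places in a path. We can transfer one iteration from one place to the other, in the direction that does not lower the counter. This displaces the intervening steps by at most $M$ cells, which is harmless if they are far from the segment borders. We keep transferring until one of the two powers disappears or some step comes near a border. In a smallest witness only boundedly many steps are near a border, so we end with boundedly many powers.

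In Sections 3.1 and 3.2 we fix a word $w=a_1^{n_1}\cdots a_k^{n_k}$, with all $n_i\ge0$.

### 3.1 Minimal Witnesses Visit Each Position Rarely

▶ **Definition 3.** A *witness* for $w$ is a path from $q_{\rm init}$ to $q_{\rm acc}$ that fits $w$, divided into three possibly empty *parts* $\pi_1\pi_2\pi_3$, such that

- $\pi_1\pi_2$ is safe, and
- $\pi_3$ is empty, or $\pi_2$ is a loop of positive effect.

A witness is *minimal* if the pair $(|\pi_1\pi_2|,|\pi_3|)$ is lexicographically least among all witnesses for $w$.

▶ **Lemma 4.** *The word $w$ is accepted iff it has a witness. Each part of a minimal witness has at most $M$ steps at any one position.*

**Proof.** A safe accepting path is a witness with $\pi_2$ and $\pi_3$ empty. Conversely, a witness with $\pi_3$ empty is safe. For any other witness, $\pi_1\pi_2^r\pi_3$ fits $w$ for all $r\geq1$, and is safe for large $r$.

Suppose that a part has more than $M$ steps at one position. Two of them start in the same state, so the part has the form $x\lambda z$, where $\lambda$ is a loop and $z$ is nonempty.

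If the part is $\pi_3$, or if $\operatorname{eff}(\lambda)\le0$, delete $\lambda$. The remaining steps keep their positions, no counter value in $\pi_1\pi_2$ decreases, and if $\pi_2$ was a positive loop then it remains one. Otherwise, $\lambda$ is a positive loop inside $\pi_1\pi_2$. Divide the same path anew, with $\lambda$ as its middle part. The first two parts now form a proper prefix of the old $\pi_1\pi_2$, since $z$ is nonempty. In both cases we obtain a smaller witness. ◀

### 3.2 Sliding Cycles Leaves Few Blocks

A *block* is a path $\gamma^u$ with a specified *base* $\gamma$ and *exponent* $u$, of one of two kinds:

- a *cyclic* block, where $\gamma$ is a short cycle and $u\ge1$;
- a single transition $\gamma$ that is not a cycle, with $u=1$.

A *factorization* of a witness writes each part as a concatenation of blocks. Every witness has one, for instance with one block per step.

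Call a tape position $p$ *deep* if $p-M,\dots,p+M$ are all tape positions holding the same symbol, and *shallow* otherwise. There are at most $2Mk+2$ shallow positions. A block in a factorization is *deep* if all its steps are at deep positions, and *shallow* otherwise. A *stretch* is a sequence of consecutive deep blocks within one part.

Among all factorizations of all minimal witnesses for $w$, call those with the fewest deep blocks *optimal*.

▶ **Lemma 5.** *In every stretch of an optimal factorization:*

*(a) among any $M$ consecutive blocks, one is cyclic;*

*(b) no two cyclic blocks have the same base.*

**Proof.** (a) Otherwise these blocks are $M$ single transitions, none of which is a cycle. They contain a short cycle of length at least 2. Making that cycle a single block reduces the number of deep blocks.

(b) Otherwise there is a stretch $\gamma^u\,y\,\gamma^v$, where $\gamma$ is a short cycle and $y$ is a possibly empty sequence of blocks. Note that $y$ starts and ends in the starting state of $\gamma$. Rewrite the factor $\gamma y\gamma$ around $y$ as follows:

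$$
\underline{\gamma y}\,\gamma\ \longmapsto\ \gamma\,\underline{\gamma y}\quad\text{if }\operatorname{eff}(\gamma)\ge0,
\qquad\qquad
\gamma\,\underline{y\gamma}\ \longmapsto\ \underline{y\gamma}\,\gamma\quad\text{if }\operatorname{eff}(\gamma)<0.
$$

The factor keeps its end states, length, shift and effect, so nothing changes outside it. The copy of $\gamma$ that is not underlined on the right-hand side coincides with the old first copy in the first case, and with the old last copy in the second. Each underlined step has its counter value raised by $|\operatorname{eff}(\gamma)|$ and is displaced by $|\operatorname{sh}(\gamma)|\le M$ cells. Its old position was deep, so its new position holds the same symbol. The result is therefore again a minimal witness.

This witness inherits a factorization in which the exponents $(u,v)$ become $(u+1,v-1)$ in the first case and $(u-1,v+1)$ in the second. A block whose exponent becomes $0$ is dropped. No block is created, and the blocks outside the stretch are unaffected. By optimality, all the blocks of the stretch must still be present and deep.

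Hence the new factorization is optimal too, and the same rewriting can be repeated forever. This is impossible, because the same exponent decreases each time. ◀

Let $C$ be the number of short cycles of $\mathcal A$, and put

$$S=M(2Mk+2),\qquad B=3(S+1)M(C+1).$$

These numbers do not depend on $w$.

▶ **Corollary 6.** *If $w$ is accepted, then it has a witness with a factorization into at most $B$ blocks.*

**Proof.** Take an optimal factorization. By Lemma 4, each part has at most $S$ shallow blocks, and these separate at most $S+1$ maximal stretches. Each stretch has fewer than $M(C+1)$ blocks. Otherwise it would contain $C+1$ cyclic blocks by Lemma 5(a), contradicting Lemma 5(b). ◀

### 3.3 The Exponents Satisfy a Linear System

**Proof of Theorem 2.** A *scheme* consists of bases $\gamma_1,\dots,\gamma_m$, with $m\le B$, and indices $0\le s\le t\le m$. We require that $\gamma_1\cdots\gamma_m$ is a path from $q_{\rm init}$ to $q_{\rm acc}$ and, if $t<m$, that $\gamma_{s+1}\cdots\gamma_t$ is a cycle. There are finitely many schemes, and we can list them.

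Fix a scheme. Take integer unknowns $n_1,\dots,n_k\ge0$ and $u_1,\dots,u_m\ge1$, with $u_j=1$ whenever $\gamma_j$ is not a cycle. We express that $\gamma_1^{u_1}\cdots\gamma_m^{u_m}$, divided after blocks $s$ and $t$, is a witness for $a_1^{n_1}\cdots a_k^{n_k}$. Write $a_0={\vdash}$, $a_{k+1}={\dashv}$ and $n_0=n_{k+1}=1$.

Consider an index $j$, a prefix $x\tau$ of $\gamma_j$ whose last transition $\tau$ reads $a_\ell$, and a number $0\le r<u_j$ of completed copies of $\gamma_j$. The corresponding step is at a position holding $a_\ell$ iff

$$
\sum_{i<\ell}n_i\ \le\ \sum_{i<j}u_i\operatorname{sh}(\gamma_i)+r\operatorname{sh}(\gamma_j)+\operatorname{sh}(x)\ <\ \sum_{i\le\ell}n_i. \tag{1}
$$

For $j\le t$, its counter value must also be nonnegative:

$$
\sum_{i<j}u_i\operatorname{eff}(\gamma_i)+r\operatorname{eff}(\gamma_j)+\operatorname{eff}(x\tau)\ \ge\ 0. \tag{2}
$$

These conditions are affine in $r$. They therefore hold for all $0\le r<u_j$ iff they hold for $r=0$ and $r=u_j-1$, and we keep only these two instances. Finally, if $t<m$, the middle part must be a positive loop:

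$$
\sum_{s<j\le t}u_j\operatorname{sh}(\gamma_j)=0,\qquad \sum_{s<j\le t}u_j\operatorname{eff}(\gamma_j)\geq1. \tag{3}
$$

We have obtained a finite linear system. By Lemma 4 and Corollary 6, the word $a_1^{n_1}\cdots a_k^{n_k}$ is accepted iff $(n_1,\dots,n_k)$ extends to a solution of the system of some scheme. This is an explicit existential formula for the language, which is thus effectively semilinear. The language is empty iff none of the systems has a solution, and this is decidable. ◀

▶ **Remark 7.** The theorem also covers inputs in $x_1^*\cdots x_k^*$, for arbitrary nonempty words $x_i$ (cf. [2, Remark 4]). Build a 2-OCN that treats a fresh letter $a_i$ as the word $x_i$, storing the offset of the simulated head in its state. Moves within $x_i$ have shift $0$. On entering a cell, the offset is the first or the last one, according to the direction of arrival. This machine accepts $a_1^{n_1}\cdots a_k^{n_k}$ iff the original accepts $x_1^{n_1}\cdots x_k^{n_k}$.

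## 4 On the Expressiveness and Complexity of Bounded 2-OCNs

### 4.1 Sweeping Suffices over Bounded Languages

The next statement contains [2, Theorem 14] and extends it to machines that are not sweeping.

▶ **Corollary 8.** *For $L\subseteq a_1^*\cdots a_k^*$, the following are effectively equivalent: (i) a 2-OCN recognizes $L$; (ii) $L$ is semilinear; (iii) a sweeping 2-OCN recognizes $L$.*

**Proof.** Theorem 2 gives (i)⇒(ii), and (iii)⇒(i) is trivial. For (ii)⇒(iii) we follow [2]. By quantifier elimination [11], a semilinear set is effectively defined by a disjunction of conjunctions of linear congruences and inequalities $P\ge N$. Here $P$ and $N$ are affine functions of $n_1,\dots,n_k$ with coefficients in $\mathbb N$.

The machine checks the format of the input, guesses a disjunct, and checks its congruences using the states. For each inequality it makes four sweeps, which change the counter monotonically by $+P$, $-N$, $+N$ and $-P$, in this order. Starting from $0$, these sweeps can be completed iff $P\ge N$, and they return the counter to $0$. ◀

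Theorem 2 also implies the semilinearity of sums of letter counts [2, Theorem 9]. Since the first-order theory of $(\mathbb N,+)$ is decidable [11], it further shows that inclusion between 2-OCNs over $a_1^*\cdots a_k^*$ is decidable, as conjectured in [2, Section 6].

### 4.2 Bounded Emptiness is coNP-Complete

▶ **Theorem 9.** *The emptiness problem of Theorem 2 is coNP-complete, with $k$ part of the input and effects in binary.*

**Proof.** For the upper bound we replace $C$ by a polynomial, using an idea from [8]. Split each short cycle as $\alpha\beta$, where $\alpha$ is its shortest prefix of minimum effect (possibly empty). Every prefix of $\beta$ then has nonnegative effect. The *type* of the cycle consists of its starting state, the state at the split, and the lengths and shifts of $\alpha$ and $\beta$. There are at most $T=M^2(M+1)^2(2M+1)^2$ types.

Suppose that two cyclic blocks in a stretch of an optimal factorization have bases $\alpha\beta$ and $\alpha'\beta'$ of the same type. Choose $\alpha''\in\{\alpha,\alpha'\}$ and $\beta''\in\{\beta,\beta'\}$, each of maximum effect. The cycle $\gamma''=\alpha''\beta''$ has the same starting state, length and shift as the two bases. Its effect is at least that of either base, and so is its minimum prefix effect, which is $\operatorname{eff}(\alpha'')$.

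Replace both bases by $\gamma''$, keeping the exponents. By the preceding comparisons, $\pi_1\pi_2$ stays safe and $\operatorname{eff}(\pi_2)$ does not decrease. All steps of a stretch read the same letter, because consecutive steps are at deep positions at most one cell apart. Each copy of $\gamma''$ reads only that letter, starts at a deep position holding it, and has length at most $M$. All other steps keep their positions, so the new path fits $w$.

We thus have a minimal witness, factorized with no more deep blocks than before. The new factorization is therefore optimal, and both modified blocks are still deep. This contradicts Lemma 5(b).

So the cyclic blocks of a stretch have distinct types, and Corollary 6 holds with $T$ in place of $C$. To verify nonemptiness, guess a scheme of polynomial size and check in NP that its system has a solution.

For the lower bound we reduce 3-SAT to nonemptiness, using the prime encoding of Stockmeyer and Meyer [12]. The word $a^n$ makes variable $i$ true iff the $i$-th prime divides $n$, and every assignment arises in this way. A clause is checked in one sweep, by counting modulo the product of the primes of its variables. Checking the clauses one after another takes polynomially many states and does not use the counter. ◀

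## 5 Research Directions

**Succinctness.** Corollary 8 makes a machine sweeping by way of quantifier elimination. It would be interesting to know how large the sweeping machine must be.

**Inclusion.** We have not determined the exact complexity of inclusion over bounded languages. Our argument also does not address the conjecture of [2] that inclusion is decidable for sweeping 2-OCNs on unrestricted inputs, since there the number of shallow positions is unbounded.
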